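\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,array}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}
\newcommand{\rk}{\operatorname{rk}}\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Res}{\operatorname{Res}}\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\mathrm{id}}\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}

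\title{Finite Automorphism Groups and Minimal Entropy of Singular Moduli Spaces of Sheaves on K3 and Abelian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Moduli spaces of sheaves with non-primitive Mukai vector on K3 and abelian surfaces give two doubly infinite series of deformation types of irreducible symplectic varieties. We determine the images in second cohomology of all finite automorphism groups of these varieties. In the K3 series we do so for all but finitely many types, under a sharp numerical hypothesis. In the abelian series we do so whenever the primitive Mukai vector has square at least six. We also show that the smallest dynamical degree greater than one on a projective variety of these types lies between two positive powers of the dimension, up to constant factors. The proofs combine sphere-packing bounds, cyclotomic resultants and contractions of moduli spaces of one-dimensional sheaves.
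\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}
Hyperk\"ahler manifolds of $K3^{[n]}$-type have many finite symmetry groups. Their finite symplectic groups act trivially on the discriminant group and are described by the Leech lattice, by work of Huybrechts \cite{Huy}, Mongardi \cite{Mon} and Fu--Wang--Zheng \cite{FWZ,FWZ2}. These manifolds are the deformations of moduli spaces of sheaves on K3 surfaces with primitive Mukai vector. This paper treats the classification problem for non-primitive Mukai vectors, and it does not assume that the automorphisms are symplectic.

Let $S$ be a projective K3 or abelian surface. Let $v=mw$ be a Mukai vector with $w$ primitive and $w^2=2k>0$, and let $H$ be a $v$-generic polarization. Write $X_v(S,H)$ for the moduli space $M_v(S,H)$ in the K3 case, and for a fibre of its Albanese map in the abelian case. Perego and Rapagnetta \cite{PR} show that, for $m\ge2$, this is an irreducible symplectic variety of dimension $2km^2+2$, respectively $2km^2-2$, whose locally trivial deformation class depends only on $(m,k)$. We say that a primitive symplectic variety in this class is of \emph{type $M(m,k)$}, respectively of \emph{type $K(m,k)$}. Throughout the paper we assume
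\[
 m\ge2,\qquad (m,k)\ne(2,1)\ \text{ for type }M(m,k),\qquad k\ge3\ \text{ for type }K(m,k).
\]
These varieties are $\Q$-factorial and terminal \cite{KLS,PR14,BL}. Their monodromy groups were computed by Onorati--Perego--Rapagnetta \cite{OPR} and Buelli \cite{Bue}, and the kernel of the action on $H^2$ is studied by Denisi--Onorati \cite{DO}. For $(m,k)=(2,1)$ the moduli spaces are resolved by O'Grady's manifolds, whose finite symplectic automorphisms act trivially on $H^2$ \cite{GOV,GGOV}. Our main results are the following.

\begin{theorem}\label{thm:K3}
Assume
\begin{equation}\tag{$*$}\label{eq:star}
 k\lfloor m/2\rfloor^2\ge18.
\end{equation}
Let $X$ be of type $M(m,k)$, and let $G\subset\Aut(X)$ be finite. Then the image of $G$ in $O(H^2(X,\Z))$ is cyclic and acts faithfully on $H^{2,0}(X)$. For fixed $(m,k)$, an integer $N$ is the order of this image for some pair $(X,G)$ if and only if one of the following holds:
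\begin{enumerate}
\item $N$ divides one of $13,16,17,19,25,27,28,36,42,44,66$;
\item $N=23$, and $-23$ is a square modulo $4k$;
\item $(N,k)$ is one of $(32,2)$, $(10,5)$, $(50,5)$, $(26,13)$, $(46,23)$.
\end{enumerate}
The hypothesis is sharp: whenever \eqref{eq:star} fails, the order $38$ occurs.
\end{theorem}

\begin{theorem}\label{thm:ab}
Let $X$ be of type $K(m,k)$, and let $G\subset\Aut(X)$ be finite. Then the image of $G$ in $O(H^2(X,\Z))$ is cyclic and acts faithfully on $H^{2,0}(X)$. For fixed $(m,k)$, an integer $N$ is the order of this image for some pair $(X,G)$ if and only if one of the following holds:
\begin{enumerate}
\item $N$ divides $5$ or $12$;
\item $N=7$, and $-7$ is a square modulo $4k$;
\item $N=9$, and $-3$ is a square modulo $4k$.
\end{enumerate}
\end{theorem}

The $27$ orders in Theorem~\ref{thm:K3}(1) are those of the automorphisms of K3 surfaces acting trivially on the N\'eron--Severi group, found by Vorontsov \cite{Vor}, Kond\=o \cite{Kon} and Sch\"utt \cite{Sch}. The order $23$ was found on fourfolds of $K3^{[2]}$-type in \cite{BCMS}.

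The same method applies to automorphisms of infinite order. For $f\in\Aut(X)$, let $\lambda(f)$ be the spectral radius of $f^*$ on $H^2(X,\R)$. Let $\lambda(m,k)$ be the infimum of the numbers $\lambda(f)>1$, where $X$ runs over the projective varieties of a given type.

\begin{theorem}\label{thm:entropy}
For each of the types $M(m,k)$ and $K(m,k)$,
\[
 \tfrac15\,(km^2)^{1/13}\le\lambda(m,k)\le45\,(km^2)^2.
\]
In particular, a given Salem number is a dynamical degree on projective varieties of only finitely many of these types.
\end{theorem}

In contrast, Lehmer's number occurs on a projective K3 surface \cite{McM}, and hence in $K3^{[n]}$-type for every $n$.

\begin{remark}
Condition \eqref{eq:star} excludes $45$ of the types $M(m,k)$ considered here, all with $m\le9$ and $k\le17$. We do not determine the list of orders for these. The restriction $k\ge3$ for type $K(m,k)$ comes from \cite{Bue}.
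\end{remark}

We now state the lattice result behind the first two theorems. Put $\eps=1$ and $\Lambda=\mathrm{II}_{4,20}$ in the K3 case, and $\eps=0$ and $\Lambda=\mathrm{II}_{4,4}$ in the abelian case. Fix a primitive $w\in\Lambda$ with $w^2=2k$, and put $L=w^\perp$. Let $\Gamma\subset O(L)$ be the group of isometries $g$ which preserve the orientation of positive three-spaces and extend to some $F\in O(\Lambda)$, where we require $\det F=1$ if $\eps=0$. Then $F(w)=\pm w$. The extension is unique if $k\ge2$; if $k=1$, we choose the one fixing $w$.

\begin{definition}\label{def:short}
A vector $y\in L^\vee$ with $y^2<0$ is \emph{short} if it is the orthogonal projection of some $a\in\Lambda$ with
\begin{equation}\tag{W}\label{eq:W}
 a^2\ge-2\eps,\qquad |(a,w)|\le mk.
\end{equation}
\end{definition}

For $m=1$ and $\eps=1$, this would be the condition of \cite[Definition~1.1]{FWZ}. If $g\in\Gamma$ has finite order, write $L_d=\ker\Phi_d(g)$ and $\Lambda_d=\ker\Phi_d(F)$, where $\Phi_d$ is the $d$-th cyclotomic polynomial.

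\begin{theorem}\label{thm:lattice}
Assume \eqref{eq:star} if $\eps=1$. Let $g\in\Gamma$ have finite order $N$.
\begin{enumerate}
\item[(a)] If $N$ is prime and $L_1\otimes\R$ contains a positive three-space, then $L_N\otimes\Q$ contains a short vector.
\item[(b)] Suppose that $L_1$ contains a positive vector, that $L_N\otimes\R$ contains a positive plane, and that $L_e\ne0$ for some $1<e<N$. Then $L_d\otimes\Q$ contains a short vector for some $1<d<N$.
\end{enumerate}
\end{theorem}
\begin{proof}
This is Proposition~\ref{prop:K3} for $\eps=1$ and Proposition~\ref{prop:ab} for $\eps=0$.
\end{proof}

We bound the determinants of the lattices $\Lambda_d$ by cyclotomic resultants, and then apply Minkowski's packing bound. The idea of finding walls by sphere packing is due to Giovenzana, Grossi, Onorati and Veniani \cite{GGOV}. When $F(w)=-w$, we use its refinement by Fu, Wang and Zheng \cite[\S~2.1]{FWZ}, who apply the bound to a projection lattice.

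On the geometric side, Proposition~\ref{prop:wall} shows that an algebraic short vector is never orthogonal to an ample class. For primitive Mukai vectors this is known from \cite{BM,BHT,Yos,KLM}. For $m\ge2$, we construct a contraction of a moduli space of one-dimensional sheaves, and transport it with the theory of Lehn, Mongardi and Pacienza \cite{LMP}.

\section{Existence of Short Vectors}\label{sec:short}
\subsection{Sphere Packing and Resultants}
Put $j=\lfloor m/2\rfloor$. We write $A_M$ for the discriminant group of a lattice $M$, and $\varphi$ for Euler's function.

\begin{lemma}\label{lem:short}
Let $y\in L^\vee$ with $y^2<0$. Then $y$ is short in each of the following cases:
\begin{enumerate}
\item $y\in L$ and $-y^2\le2kj^2+2\eps$;
\item $-y^2<\frac12k(m-1)^2+2\eps+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), take $a=y+jw$. In case (2), unimodularity gives a lift $a\in\Lambda$ of $y$. Adding multiples of $w$ changes $(a,w)$ by multiples of $2k$, so we may arrange $(m-1)k\le|(a,w)|\le mk$. Then
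\[
 a^2=y^2+\frac{(a,w)^2}{2k}>-2\eps-2.
\]
Since $a^2$ is even, \eqref{eq:W} holds.
\end{proof}

For a definite lattice $P$ of rank $r$, not necessarily integral, let $\min P$ be the least value of $|y^2|$ on $P\setminus\{0\}$. Minkowski's convex body theorem gives
\begin{equation}\label{eq:mink}
 \min P\le\Bigl(1+\frac r4\Bigr)|\det P|^{1/r};
\end{equation}
see \cite[Ch.~II, \S~1]{MH}. The factor $1+r/4$ may be replaced by $1$ for $r=1$, and by $2/\sqrt3$ for $r=2$.

\begin{lemma}\label{lem:res}
Let $F\in O(\Lambda)$ have finite order, and put $n_e=\rk\Lambda_e/\varphi(e)$. Then $A_{\Lambda_d}$ has an $F$-invariant filtration with graded pieces $B_e$, for $e\ne d$, such that $\Phi_e(F)$ kills $B_e$ and
\[
 |B_e|\quad\text{divides}\quad|\Res(\Phi_d,\Phi_e)|^{\min(n_d,n_e)}.
\]
\end{lemma}
\begin{proof}
The dual of $\Lambda_d^\perp$ has a filtration whose graded pieces are torsion-free $\Z[\zeta_e]$-modules $M_e$ of rank $n_e$. Since $\Lambda$ is unimodular, this dual surjects equivariantly onto $A_{\Lambda_d}$. Take the image filtration. Each $B_e$ is killed by $\Phi_e(F)$ and by $\Phi_d(F)$. It is therefore a quotient of $M_e/\Phi_d(F)M_e$, which has order $|\Res(\Phi_d,\Phi_e)|^{n_e}$. It is also a quotient of $M'/\Phi_e(F)M'$ for an $F$-invariant lattice $\Lambda_d\subset M'\subset\Lambda_d^\vee$, and this group has order $|\Res(\Phi_d,\Phi_e)|^{n_d}$.
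\end{proof}

Recall from \cite{Apo} that, for $e<d$, we have $|\Res(\Phi_d,\Phi_e)|=\ell^{\varphi(e)}$ if $d/e$ is a power of a prime $\ell$, and $|\Res(\Phi_d,\Phi_e)|=1$ otherwise.

In the remainder of this section, $g$ is as in Theorem~\ref{thm:lattice}. In case (a), put $d=N$. In case (b), choose $d$ maximal for divisibility subject to $1<d<N$ and $L_d\ne0$. In both cases $L_d$ is negative definite. Put $r=\rk L_d$, so that $r\le20$ if $\eps=1$, and $r\le4$ if $\eps=0$.

We apply Lemma~\ref{lem:res} to $\Lambda_d$. For a prime $\ell\mid d$, the sum of $\varphi(d/\ell^i)$ over all $i\ge1$ with $\ell^i\mid d$ equals $\varphi(d)/(\ell-1)$. By the choice of $d$, the only $e>d$ which can contribute is $e=N$. Hence
\begin{equation}\label{eq:det}
 |\det\Lambda_d|\le c^{\rk\Lambda_d}\,p^u,\qquad c=\prod_\ell\ell^{1/(\ell-1)}.
\end{equation}
Here $\ell$ runs over the primes with $\Lambda_{d/\ell^i}\ne0$ for some $i\ge1$. In case (a), we put $p^u=1$ and $u=0$. In case (b), we put $p^u=|B_N|$; thus $u=0$ unless $N/d$ is a power of a prime $p$. With $t=\rk L_N$, we have in case (b)
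\begin{equation}\label{eq:u}
 u\le\rk\Lambda_d,\qquad (p-1)u\le\frac{\varphi(N)}{\varphi(d)}\,u\le t,\qquad r+t\le\rk L-1.
\end{equation}

Let $P\subset L^\vee$ be the orthogonal projection of $\Lambda_d$. It is a lattice of rank $r$ in $L_d\otimes\Q$, and we look for a short vector in it. There are two possibilities.
\begin{enumerate}
\item[(I)] If $w\notin\Lambda_d$, then $P=\Lambda_d=L_d$.
\item[(II)] If $w\in\Lambda_d$, then $d=2$, $k\ge2$ and $\rk\Lambda_2=r+1$. Extending $w$ to a basis of $\Lambda_2$ gives
\begin{equation}\label{eq:proj}
 |\det P|=\frac{|\det\Lambda_2|}{2k}\le2^r\,\frac{p^u}{k}.
\end{equation}
\end{enumerate}
In situation (II), the group $B_1$ is killed by $2$, and $B_N$ is killed by $p$ if $u>0$. If $p$ is odd and $u=r+1$, then the $p$-rank of $A_{\Lambda_2}$ equals $\rk\Lambda_2$. The form on $\Lambda_2$ is then divisible by $p$. Thus
\begin{equation}\label{eq:pk}
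 p\text{ odd and }u=r+1\quad\Longrightarrow\quad p\mid k.
\end{equation}

\subsection{K3 Case}
\begin{proposition}\label{prop:K3}
If $\eps=1$ and \eqref{eq:star} holds, then $P$ contains a short vector.
\end{proposition}
\begin{proof}
Consider situation (I). By Lemma~\ref{lem:short}(1) and \eqref{eq:star}, it suffices to prove $\min P\le38$. By \eqref{eq:mink}, \eqref{eq:det} and \eqref{eq:u},
\[
 \min P\le c\Bigl(1+\frac r4\Bigr)p^{u/r},\qquad u\le r,\qquad r+(p-1)u\le22.
\]
In case (b), $N$ is a proper multiple of $d$ with $\varphi(d)+\varphi(N)\le22$. In both cases $d$ therefore has at most two prime factors, and $c\le2\sqrt3$. If $r$ is odd, then $d=2$ and $c\le2$. If $p=11$ and $d\ge3$, then $t=20$, $r=2$ and $d\in\{3,4,6\}$. For $d=6$ this forces $\Lambda_3=0$, so $c\le2$ whenever $p=11$. If $p\ge13$, then $d=2$, $p\le19$ and $u\le1$. Maximizing over the admissible pairs $(r,u)$ gives the following estimates; the last row uses $\min P=|\det P|$.
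\[
\begin{array}{lccc}
\toprule
\text{case} & \text{maximizing }(r,u) & \text{bound on }c & \text{bound on }\min P\\
\midrule
u=0 & (20,0) & 2\sqrt3 & 20.8\\
p=2 & (11,11) & 2\sqrt3 & 26.0\\
p=3 & (7,7) & 2\sqrt3 & 28.6\\
p=5 & (4,4) & 2\sqrt3 & 34.7\\
p=7,\ r\text{ even} & (2,2) & 2\sqrt3 & 36.4\\
p=7,\ r\text{ odd} & (3,3) & 2 & 24.5\\
p=11 & (2,2) & 2 & 33\\
13\le p\le19,\ r\ge2 & (2,1) & 2 & 13.1\\
13\le p\le19,\ r=1 & (1,1) & 2 & 38\\
\bottomrule
\end{array}
\]

Now consider situation (II), and put $\beta=\frac12k(m-1)^2+4$. By Lemma~\ref{lem:short}(2), it suffices to prove $\min P<\beta$. If $k\ge18$, then $\beta\ge13$. If $2\le k\le17$, then \eqref{eq:star} gives either $m\ge4$ and $k\ge5$, or $m\ge6$; in both cases $\beta>26$.

Put $x=p^u/k$. By \eqref{eq:mink} and \eqref{eq:proj}, we have $\min P\le(2+r/2)\,x^{1/r}$, and $\min P\le2x$ if $r=1$. By \eqref{eq:u},
\[
 u\le r+1,\qquad u\cdot\max(2,p-1)\le22-r.
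\]
This bounds $p^u$ as in the second column below. For $r=1,2$, the bounds on $x$ also use \eqref{eq:pk}.
\[
\begin{array}{cccccc}
\toprule
 & & \multicolumn{2}{c}{k\ge2} & \multicolumn{2}{c}{k\ge18}\\
\text{range of }r & p^u\le & x\le & \min P\le & x\le & \min P\le\\
\midrule
1 & 11^2 & 11 & 22 & 121/22 & 11\\
2 & 7^3 & 121/2 & 23.4 & 343/21 & 12.2\\
3\le r\le4 & 5^4 & 625/2 & 23.8 & 625/18 & 11.5\\
5\le r\le14 & 3^7 & 2187/2 & 18.3 & 2187/18 & 12.7\\
15\le r\le20 & 3^3 & 27/2 & 14.3 & 27/18 & 12.4\\
\bottomrule
\end{array}
\]
Thus $\min P<\beta$ in every case.
\end{proof}

\subsection{Abelian Case}
\begin{proposition}\label{prop:ab}
If $\eps=0$, then $P$ contains a short vector.
\end{proposition}
\begin{proof}
Since $\det F=1$, the rank of $\Lambda_2$ is even.

In situation (I), it suffices to prove $\min P<8$. Indeed, $P$ is even, so this gives $\min P\le6\le2kj^2$. In case (a), we have $c\le2$ and $r\le4$, so $\min P\le4$. In case (b), $r$ is even, $t\ge2$ and $r+t\le6$. If $r=4$, then $t=2$ and $(d,N)$ is $(2,4)$, $(2,6)$ or $(3,6)$. Then \eqref{eq:det} and \eqref{eq:u} give $|\det P|\le48$, so $\min P\le2\cdot48^{1/4}<6$. If $r=2$, then $N\in\{4,6,8,10,12\}$ and $p^u\le9$. Moreover $c\le2$, because $d=6$ forces $N=12$ and $\Lambda_3=0$. Hence $|\det P|\le36$ and $\min P\le12/\sqrt3<7$.

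In situation (II), we have $r\in\{1,3\}$. By Lemma~\ref{lem:short}(2), every nonzero $y\in P$ with $-y^2<7/2$ is short. Put $D=|\det\Lambda_2|$.

Suppose $r=3$. In case (a), $D\le16$. In case (b), $t=2$, $\rk\Lambda_1=2$ and $N\in\{4,6\}$, so Lemma~\ref{lem:res} gives $D\le12$. Thus $\min P\le\frac74(16/6)^{1/3}<7/2$.

Suppose $r=1$, so that $\min P=D/2k$. Here $D$ divides $4p^u$ with $p^u\in\{1,2,3,4,5,9\}$, so $D\le20$ or $D=36$. If $D\le20$, then $\min P\le10/3$. If $D=36$, then $A_{\Lambda_2}\simeq(\Z/6\Z)^2$. The form on $\Lambda_2$ is then divisible by $6$, and $3\mid k$. For $k\ge6$ we get $\min P\le3$. For $k=3$, the lattice $\Z w$ is an orthogonal summand of $\Lambda_2$. Then $P\subset L$ and $\min P=6$, so Lemma~\ref{lem:short}(1) applies.
\end{proof}

\section{Possible Orders}\label{sec:orders}
\begin{definition}
An element $g\in\Gamma$ of order $N\ge3$ is \emph{pure} if $L\otimes\Q=(L_1\oplus L_N)\otimes\Q$ and $T=L_N$ has signature $(2,t-2)$, where $t=\rk T$.
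\end{definition}

\subsection{Restrictions}
\begin{proposition}\label{prop:orders}
The order of a pure element belongs to the list of Theorem~\ref{thm:K3} if $\eps=1$, and to the list of Theorem~\ref{thm:ab} if $\eps=0$.
\end{proposition}
\begin{proof}
Put $n=t/\varphi(N)$. We have $t\le22$ if $\eps=1$, and $t\le6$ if $\eps=0$. If $T$ is unimodular, then its signature and \cite[Theorem~6.1]{GM} give
\begin{equation}\label{eq:unimod}
 t\in\{4,12,20\},\qquad \Phi_N(1)^n\text{ and }\Phi_N(-1)^n\text{ are squares}.
\end{equation}

Suppose first that $F(w)=w$. By Lemma~\ref{lem:res}, $|\det T|$ divides $\Phi_N(1)^n$.

If $N$ is not a prime power, then $T$ is unimodular. Since $\varphi(N)$ divides $4$, $12$ or $20$,
\[
 N\in\{6,10,12,14,18,21,22,26,28,33,36,42,44,50,66\}.
\]
For $N=10,26,50$, the number $\Phi_N(-1)$ is prime and $n$ is odd, contradicting \eqref{eq:unimod}. The remaining orders are in Theorem~\ref{thm:K3}(1). If $\eps=0$, then $t=4$, so $N=6$ or $12$.

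Let $N$ be a power of $2$, and suppose $n=1$. Then $|\det T|\le2$. An even lattice of even rank has determinant congruent to $0$ or $\pm1$ modulo $4$, so $T$ is unimodular. This contradicts \eqref{eq:unimod}, since $\Phi_N(1)=2$. Hence $n\ge2$, which gives $N\le16$ if $\eps=1$, and $N=4$ if $\eps=0$.

Let $N$ be a power of an odd prime $p$. The bound on $t$ leaves only the orders in part (1) of the two theorems, together with $N=23$ for $\eps=1$ and $N=7,9$ for $\eps=0$. In these three cases, $\Lambda_1$ is an even positive-definite lattice of rank two. Its determinant divides $p$, hence equals $p$. Extending $w$ to a basis gives a Gram matrix
\begin{equation}\label{eq:binary}
 \begin{pmatrix}2k&b\\ b&2b'\end{pmatrix},\qquad 4kb'-b^2=p.
\end{equation}
Thus $-p$ is a square modulo $4k$.

Suppose now that $F(w)=-w$. Then $k\ge2$ and $\Lambda_2=\Z w$. In particular $\det F=-1$, so $\eps=1$. By Lemma~\ref{lem:res}, $2k$ divides $2\Phi_N(-1)$. Hence $k=p$ is prime and $N=2p^i$. For $p=2$, we get $N\mid32$. For odd $p$, we get
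\[
 N\in\{6,10,14,18,22,26,34,38,46,50,54\},
\]
and it remains to exclude $N=34,38,54$.

In these cases $t=\varphi(N)$, and $|\det T|$ divides $p$ by Lemma~\ref{lem:res}. The lattice $M=T^\perp_\Lambda$ contains $\Lambda_1\oplus\Z w$ with index a power of $2$. Hence $A_M$ has order $p$ and is generated by $w/p$, which has square $2/p$. By Milgram's formula \cite[Appendix~4]{MH} and the value of the quadratic Gauss sum, the signature of $M$ modulo $8$ is $0$ if $p\equiv1\pmod4$, and $2$ if $p\equiv3\pmod4$. On the other hand, this signature equals $t-20$. It is $-4$ for $N=34$, and $-2$ for $N=38,54$. This is a contradiction.
\end{proof}

\subsection{The Exceptional Isometries}
\begin{proposition}\label{prop:exceptional}
There is a pure element of order $N$ with $t=\varphi(N)$ in the following cases:
\begin{enumerate}
\item $\eps=1$ and $N=23$, or $\eps=0$ and $N=7,9$, provided that $-p$ is a square modulo $4k$, where $p$ is the prime dividing $N$;
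\item $\eps=1$, and $(N,k)$ is one of $(50,5)$, $(26,13)$, $(46,23)$, $(32,2)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Primitive vectors of square $2k$ form a single $O(\Lambda)$-orbit, so we may construct $w$ together with $F$. Each $g$ below fixes a positive vector and rotates an orthogonal positive plane, so it preserves the orientation.

Let $q\in\{7,9,13,23,25\}$, and let $p$ be the prime dividing $q$. We claim that there is an even lattice $T_q$ of signature $(2,\varphi(q)-2)$ and determinant $p$, with an isometry $f$ of characteristic polynomial $\Phi_q$. For $q=13,25$, take the transcendental lattices of the K3 surfaces in \cite{Kon}. For $q=23$, take the coinvariant lattice in \cite{BCMS}. For $q=7,9$, let $f$ be an element of order $q$ in the Weyl group of $A_6$, respectively $E_6$. Put $\eta=-(f+f^{-1})$ for $q=7$, and $\eta=f+f^{-1}$ for $q=9$. Then $\eta$ is a real unit of $\Z[f]$, and exactly one of its three conjugates is negative. The even form $-(\eta x,y)$ on the root lattice has the required properties.

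The isometry $f$ has $p$-power order, so it acts trivially on $A_{T_q}\simeq\Z/p\Z$. A discriminant form on $\Z/p\Z$ is determined by its signature modulo $8$. Hence $T_q$ can be glued to a unimodular lattice with any even lattice $M$ such that $|\det M|=p$ and the two signatures add up to a multiple of $8$ \cite{Nik}.

For (1), take $M$ as in \eqref{eq:binary}, let $w$ be its first basis vector, and let $F$ extend $\id_M\oplus f$. This isometry has determinant one.

For $(N,k)=(50,5),(26,13),(46,23)$, put $q=N/2$, and take respectively
\[
 M=\begin{pmatrix}10&5\\5&2\end{pmatrix}\oplus U,\qquad
 M=\begin{pmatrix}26&13\\13&6\end{pmatrix}\oplus U\oplus E_8(-1),\qquad
 M=\begin{pmatrix}46&23\\23&12\end{pmatrix}.
\]
The first basis vector $w$ has $w^2=2p$ and $(w,M)=p\Z$. The reflection $s_w$ therefore preserves $M$ and acts by $-1$ on $A_M$. Let $F$ extend $s_w\oplus(-f)$.

For $(N,k)=(32,2)$, we use Oguiso's elliptic K3 surface $S$ \cite{Ogu}, with its automorphism $f$:
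\[
 y^2=x^3+z^2x+z^{11},\qquad f(x,y,z)=(\zeta_{32}^{18}x,\zeta_{32}^{11}y,\zeta_{32}^2z).
\]
The automorphism multiplies the two-form by $\zeta_{32}^9$, so the transcendental lattice $T$ has rank $16$. The fibre over $z=0$ has type $I_0^*$, so $\NS(S)=U\oplus D_4(-1)$. The map $f$ exchanges two simple components $R_1,R_2$ of this fibre and preserves the others. Thus it acts on the algebraic Mukai lattice $M=U\oplus\NS(S)$ as the reflection in $\delta=R_1-R_2$, where $\delta^2=-4$ and $(\delta,M)=2\Z$. Choose $h$ of square $2$ in the first copy of $U$, and put $w=\delta+2h$. Then $w^2=4$, and $w\equiv\delta$ modulo $2M$. Hence $s_w$ preserves $M$ and has the same action on $A_M$ as $s_\delta$. Let $F$ extend $s_w\oplus f^*|_T$.
\end{proof}

\section{Short Vectors and Walls}\label{sec:walls}
\subsection{Monodromy and Torelli Theorems}\label{sec:facts}
We collect the results that we need on a variety $X$ of type $M(m,k)$ or $K(m,k)$. Deformations, parallel transport and monodromy are always locally trivial.

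\begin{enumerate}
\item[(F1)] There is a natural Hodge isometry $v^\perp\simeq H^2(X_v(S,H),\Z)$, which is given on algebraic classes by determinant line bundles \cite{PR2}. By parallel transport, we identify $H^2(X,\Z)$ with $L\subset\Lambda$.
\item[(F2)] The monodromy group of $X$ is $\Gamma$ \cite[Theorem~A.1]{OPR}, \cite{Bue}.
\item[(F3)] A parallel transport operator between two moduli spaces $X_v(S,H)$ extends to an isometry of their Mukai lattices. Indeed, restriction to a component $X_w(S,H)$ of the most singular locus turns it into a parallel transport operator between smooth moduli spaces \cite{OPR,Bue}. For these, see \cite[\S~9]{Mar} and \cite[\S~4]{Wie}.
\item[(F4)] The Kuranishi family of $X$ is universal, and its period map is a local isomorphism. Every period is attained in each connected component of the marked moduli space. If $X$ has an integral $(1,1)$-class of positive square, then $X$ is projective \cite{BL}.
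\item[(F5)] If $X$ is projective, then a monodromy Hodge isometry which fixes an ample class is induced by an automorphism. This is the Hodge-theoretic Torelli theorem \cite{BL,LMP}.
\item[(F6)] Let $X_1$ be projective, and let $X_1\to Z$ be a birational contraction of relative Picard rank one. Let $y_1\in\Pic(X_1)_\Q$ be dual to a contracted curve. If a parallel transport operator takes $y_1$ to a class $y\in\Pic(X)_\Q$ on a projective variety $X$, then no ample class of $X$ is orthogonal to $y$ \cite[Definition~7.1, Propositions~7.2 and 7.4]{LMP}.
\end{enumerate}

\subsection{Construction of a Contraction}
On a surface, classes of curves are taken in the N\'eron--Severi group.

\begin{lemma}\label{lem:curves}
Let $S$ be a K3 or abelian surface, and let $\xi\in\NS(S)$ be primitive and nef with $\xi^2=2k$. Let $i$ be the least positive integer for which there is $a\in\NS(S)\setminus\Q\xi$ with
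\[
 a^2\ge-2\eps,\qquad 0\le a\cdot\xi\le ik.
\]
If $i\ge2$, then there are integral curves $C_1,C_2$, with classes outside $\Q\xi$, such that $C_1+C_2$ has class $i\xi$ and $C_1\cdot C_2\ge3$.
\end{lemma}
\begin{proof}
We measure degrees with $\xi$, and call a class \emph{skew} if it is not in $\Q\xi$. By the minimality of $i$, every skew integral curve has degree greater than $(i-1)k$. An effective divisor of class $i'\xi$ with one skew component has at least two, and its degree is $2i'k$. Hence such a divisor has no skew component if $i'<i$.

The class $a$ has degree greater than $(i-1)k$. The class $i\xi-a$ has degree at least $ik$, and
\[
 (i\xi-a)^2=a^2+2i(ik-a\cdot\xi)\ge-2\eps.
\]
Thus both classes are effective. Among all decompositions $i\xi=D_1+D_2$ into skew effective classes, choose one with $\mu=D_1\cdot D_2$ minimal. We may assume that $d_1=D_1\cdot\xi$ is at most $ik$. Since $D_1$ has a skew component, $d_1\ge2$. The Hodge index theorem gives $D_1^2<d_1^2/2k\le id_1/2$, so
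\[
 \mu=id_1-D_1^2>\frac{id_1}2\ge2.
\]

Suppose that $D_1=A+B$ with $A,B$ nonzero and effective. If $A$ were a multiple of $\xi$, then $B+D_2$ would have class $i'\xi$ with $i'<i$, and it would have a skew component. Hence $A$ is skew, and so is $B$. By the minimality of $\mu$,
\[
 2\mu\le A\cdot(B+D_2)+B\cdot(A+D_2)=2A\cdot B+\mu.
\]
Thus $A\cdot B\ge2$. If a divisor of class $D_1$ is a sum of $s\ge2$ integral curves $E_1,\dots,E_s$, it follows that $\sum_{b<b'}E_b\cdot E_{b'}\ge s$. Therefore
\[
 \frac{D_1^2}2+1>\sum_{b=1}^s\Bigl(\frac{E_b^2}2+1\Bigr).
\]
On both kinds of surface, the integral curves of class $E_b$ form a family of dimension $E_b^2/2+1$. The effective divisors of class $D_1$ form a family of dimension at least $D_1^2/2+1$. Hence some divisor of class $D_1$ is integral. The same argument applies to $D_2$.
\end{proof}

\begin{proposition}\label{prop:wall}
Let $X$ be projective of type $M(m,k)$ or $K(m,k)$, and let $y\in\Pic(X)_\Q$ be short. Then no ample class is orthogonal to $y$.
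\end{proposition}
\begin{proof}
The lattice $\cH=\Lambda\cap(\Q w+\Q y)$ is even of signature $(1,1)$. Choose a K3 surface, respectively an abelian surface, $S$ with $\NS(S)=\cH$ \cite{Mor,Shi}. Denote the class $w\in\NS(S)$ by $\xi$. After a change of sign and reflections in $(-2)$-curves, we may assume that $\xi$ is nef. Fix an ample class $H_0$. The map
\[
 \iota(x)=(0,x,x\cdot H_0)
\]
is a primitive isometric embedding of $\cH$ into the Mukai lattice $\Lambda_S$ of $S$. Put $w_1=\iota(\xi)$ and $v_1=mw_1$.

\emph{Step 1: the morphism $\pi$.} Choose a rational ample class $H\notin\Q H_0$ very close to $H_0$. Let $E$ be a sheaf with Mukai vector $iw_1$, where $1\le i\le m$. A subsheaf with Mukai vector $(0,x,\chi)$ has $H$-slope at most that of $E$ if and only if
\begin{equation}\label{eq:slope}
 \chi\le\frac{(\xi\cdot H_0)(x\cdot H)}{\xi\cdot H}.
\end{equation}
Only finitely many classes $x$ occur. For each of them, the right-hand side differs from the integer $x\cdot H_0$ by less than one. It equals $x\cdot H_0$ only if $x\in\Q\xi$, because $\NS(S)$ has rank two. Hence $H$ is generic for all the vectors $iw_1$, and $H$-semistability implies $H_0$-semistability. We obtain a morphism
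\[
 \pi\colon X_1=X_{v_1}(S,H)\longrightarrow M_{v_1}(S,H_0).
\]
In the abelian case all Albanese fibres are isomorphic, and we are free to choose any of them as $X_1$.

By (F1), $\Pic(X_1)$ has rank three. Let $W\subset\Pic(X_1)$ be the orthogonal complement of $\iota(y)$; it has signature $(1,1)$. The stable factors of an $H_0$-semistable sheaf with Mukai vector $v_1$ have Mukai vectors in $\iota(\cH)$. Hence the determinant line bundles of the classes in $W$ descend to $M_{v_1}(S,H_0)$ \cite[Theorem~8.1.5]{HL}. They include an ample one, namely a power of the polarization from geometric invariant theory.

Since $W$ contains a class of positive square, the Fujiki relation shows that $\pi$ is generically finite. Every curve contracted by $\pi$ has degree zero on $W$, so it is dual to a multiple of $\iota(y)$. If such a curve exists, the Stein factorization of $\pi$ is therefore a birational contraction of relative Picard rank one.

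\emph{Step 2: $\pi$ contracts a curve.} Let $i$ be the integer of Lemma~\ref{lem:curves}. Since $y$ is short, $i\le m$. Fix an $H$-polystable sheaf $E_0$ with Mukai vector $(m-i)w_1$, taking $E_0=0$ if $i=m$.

Suppose $i=1$. The manifold $Y=X_{w_1}(S,H)$ is of $K3^{[k+1]}$-type, or of generalized Kummer type and dimension $2k-2$. The map $E\mapsto E\oplus E_0$ is a finite morphism $Y\to X_1$ compatible with determinant line bundles. If $\pi$ were finite, then $Y$ would have an ample class orthogonal to $\iota(y)$. But $\iota(\cH)$ contains a vector $a\notin\Q w_1$ with $a^2\ge-2\eps$ and $0\le(a,w_1)\le w_1^2/2$. Hence a multiple of $\iota(y)$ is a wall divisor on $Y$; see \cite{BM,BHT,Yos} and \cite[\S~2]{KLM}. This is a contradiction.

Suppose $i\ge2$, and take $C_1,C_2$ from Lemma~\ref{lem:curves}. For $b=1,2$, let $E_b$ be a line bundle on $C_b$ with $\chi(E_b)=C_b\cdot H_0$. The two sheaves have the same $H_0$-slope and different $H$-slopes. Number them so that $E_1$ has the smaller $H$-slope. We have $\dim\Ext^1(E_2,E_1)=C_1\cdot C_2\ge3$. Consider a non-split extension
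\[
 0\longrightarrow E_1\longrightarrow E\longrightarrow E_2\longrightarrow0.
\]
A nonzero proper saturated subsheaf of $E$ either equals $E_1$ or maps isomorphically onto a proper subsheaf of $E_2$. In the second case, its Euler characteristic is at most $C_2\cdot H_0-1$. Thus \eqref{eq:slope} holds strictly in both cases, and $E$ is $H$-stable. The sheaf $E$ determines its subsheaf $E_1$, and hence its extension class up to a scalar. Therefore $E\mapsto E\oplus E_0$ is an injective morphism from the projective space of extensions to $M_{v_1}(S,H)$. Its image lies in one Albanese fibre. All these sheaves are S-equivalent for $H_0$, so $\pi$ contracts the image.

\emph{Step 3: parallel transport.} Choose a parallel transport operator $\psi\colon L\to w_1^\perp$ from $X$ to $X_1$. By (F3), one of $\pm\psi$ extends to an isometry $\Psi\colon\Lambda\to\Lambda_S$ with $\Psi(w)=w_1$. Primitive embeddings of $\cH$ into $\Lambda_S$ are unique up to isometry \cite[Theorem~1.14.4]{Nik}. Thus $\gamma\circ\Psi|_{\cH}=\iota$ for some $\gamma\in O(\Lambda_S)$. Since $\cH$ embeds primitively into $U^2$, the lattice $\iota(\cH)^\perp$ contains a copy of $U$. Composing $\gamma$ with an isometry of this copy, we may assume that $\gamma$ has determinant one and preserves the orientation of positive four-spaces. As $\gamma(w_1)=w_1$, it restricts to a monodromy operator of $X_1$ by (F2). Then $\gamma\circ\psi$ is a parallel transport operator taking $y$ to $\pm\iota(y)$. The proposition follows from (F6).
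\end{proof}

\section{Proof of the Main Theorems}\label{sec:conclusion}
\subsection{Finite Groups}
\begin{proof}[Proof of Theorems~\ref{thm:K3} and \ref{thm:ab}]
Let $\overline G\subset\Gamma$ be the image of $G$. Suppose that $\overline G$ does not act faithfully on $H^{2,0}(X)$. Then some symplectic $f\in G$ induces an isometry $g$ of prime order $N$. The space $L_1\otimes\R$ contains the period plane and the average of a K\"ahler class, hence a positive three-space. By (F4), $f$ acts on the Kuranishi family, and it deforms with $X$ over the locus of periods in $L_1\otimes\mathbb C$. The periods orthogonal to some positive vector of $L_1$ are dense in this locus. We may therefore assume that $X$ is projective, and then $X$ has a $g$-invariant ample class. By Theorem~\ref{thm:lattice}(a), $L_N\otimes\Q$ contains a short vector. This vector is algebraic and orthogonal to the invariant ample class, which contradicts Proposition~\ref{prop:wall}.

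Thus $\overline G$ is cyclic. Let $g$ be a generator, let $N$ be its order, and assume $N\ge3$. The period plane lies in $L_N\otimes\R$, so $L_d$ consists of $(1,1)$-classes for every $d\ne N$. Averaging a K\"ahler class shows that $L_1$ contains a positive vector. Hence $X$ is projective and has an ample class in $L_1$. Theorem~\ref{thm:lattice}(b) and Proposition~\ref{prop:wall} now give $L_d=0$ for $1<d<N$. So $g$ is pure, and Proposition~\ref{prop:orders} shows that $N$ is in the stated list.

We next realize the orders in part (1) of both theorems. For each of the eleven numbers in Theorem~\ref{thm:K3}(1), there is a projective K3 surface $S$ with an automorphism of that order acting trivially on $\NS(S)$ \cite{Kon,Sch}. In the abelian case, take the Jacobian of $y^2=x^5+1$ with its automorphism of order $5$. Take also the product of the elliptic curves with complex multiplication by $\Z[\zeta_4]$ and $\Z[\zeta_3]$, with the automorphism $(\zeta_4,\zeta_3)$. These automorphisms fix the origin, act trivially on $\NS(S)$, and have orders $5$ and $12$ on $H^{2,0}(S)$. In every case the automorphism fixes $v=m(1,0,-k)$ and the class of a $v$-generic polarization $H$. It therefore acts on $X_v(S,H)$, with the same order on $v^\perp$. Its powers give the divisors.

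For the remaining orders, take $g$ from Proposition~\ref{prop:exceptional}. Choose an eigenvector of $g$ in $L_N\otimes\mathbb C$ whose real and imaginary parts span a positive plane. By (F4), it is the period of a variety $X$ of the given type. The representation $L_N\otimes\Q$ is irreducible, so $\Pic(X)=L_1$. Thus $X$ is projective, and $g$ fixes every ample class. By (F2) and (F5), $g$ is induced by an automorphism. This automorphism has finite order, since it fixes an ample class and $X$ has no nonzero vector fields. The case $(N,k)=(10,5)$ follows from $(50,5)$ by taking the fifth power.

It remains to prove sharpness, so assume $kj^2\le17$. We use Kond\=o's elliptic K3 surface
\[
 S\colon\ y^2=x^3+z^7x+z.
\]
It has an automorphism of order $19$ which acts trivially on $\NS(S)$, a lattice of rank four with $|\det\NS(S)|=19$ \cite{Kon}. The only reducible fibre has type III. Let $f$ be the product of this automorphism with the involution $y\mapsto-y$; it has order $38$. The invariant part of $\NS(S)$ is $U\oplus A_1(-1)$. Its orthogonal complement is therefore generated by a class $s$ with $s^2=-38$.

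Let $\xi$ be the class of the zero section plus $k+1$ fibres, so that $\xi^2=2k$. Put $w=(0,\xi,1)$ and $v=mw$, and let $H$ be a general $f$-invariant ample class. A stable factor of an $H$-semistable sheaf with Mukai vector $v$ has Mukai vector $(0,x,\chi)$ with
\[
 1\le\chi\le m,\qquad (x-\chi\xi)\cdot H=0.
\]
The pairs $(x,\chi)$ lie in a finite set independent of $H$. Since $H$ is general, $x-\chi\xi=bs$ for some $b\in\Z$. Suppose $b\ne0$ for some factor. The integers $b$ sum to zero and the integers $\chi$ sum to $m$. Hence some factor has $b\ne0$ and $\chi\le j$. Its Mukai vector has square at most $2kj^2-38<-2$, which is impossible for a stable sheaf. Thus $H$ is $v$-generic, and $f$ acts on $M_v(S,H)$ with order $38$ on $H^2$.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop:orders} also gives an analogue of \cite[Theorem~1.1]{FWZ} for automorphisms which need not be symplectic. In the setting of Theorems~\ref{thm:K3} and \ref{thm:ab}, let $f$ have finite order $N\ne2$ on $H^2(X,\Z)$. Then $f$ acts trivially on $A_{H^2(X,\Z)}$, unless $X$ is of type $M(m,p)$ for a prime $p\le23$ and $N=2p^i$.
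\end{remark}

\subsection{Entropy}
\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Let $X$ be projective, and let $f\in\Aut(X)$ satisfy $\lambda=\lambda(f)>1$. Put $g=f^*$, and let $F$ be its extension to $\Lambda$. The isometry $g$ preserves the period plane and the positive cone. Hence $\lambda$ and $\lambda^{-1}$ are simple eigenvalues, and all other eigenvalues of $F$ have absolute value one. The eigenvalue $\lambda$ occurs on $\Pic(X)$, because $g$ preserves a definite form on $\Pic(X)^\perp\otimes\R$.

Let $Q$ be the minimal polynomial of $\lambda$, and let $n$ be its degree. Since $Q(0)=\pm1$, the number $\lambda^{-1}$ is also a root, so $2\le n\le21$. The lattice $M=\ker Q(F)\subset\Pic(X)$ has signature $(1,n-1)$. Write the characteristic polynomial of $F$ as $QR$. Since $R(F)\Lambda\subset M$ and $\Lambda$ projects onto $M^\vee$, we have $R(F)M^\vee\subset M$. Each root $\beta$ of $R$ satisfies $|Q(\beta)|\le2^n\lambda$. Therefore
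\[
 |\det M|\le|\Res(Q,R)|\le(2^n\lambda)^{24-n},\qquad |\det M|^{1/n}\le2^{22}\lambda^{11}.
\]

Choose eigenvectors $e_\pm$ for $\lambda^{\pm1}$ on the boundary of the positive cone, with $(e_+,e_-)=1$. Write $x\in M\otimes\R$ as $x_+e_++x_-e_-+x_0$ with $x_0\perp e_\pm$, and put
\[
 \|x\|^2=x_+^2+x_-^2-x_0^2.
\]
This form is positive definite, has determinant $|\det M|$ on $M$, and satisfies $|x^2|\le\|x\|^2$. By \eqref{eq:mink}, some nonzero $x\in M$ has $\|x\|^2\le7\cdot2^{22}\lambda^{11}$. Since $Q$ is irreducible, the orbit of $x$ spans $M\otimes\Q$, so $x_+x_-\ne0$. The operator $g-g^{-1}$ has norm at most $2\lambda$ and reverses the sign of $x_+x_-$. Thus one of $x$ and $(g-g^{-1})x$ is a vector $y\in M$ with
\[
 y_+y_-<0,\qquad 0<-y^2<2^{27}\lambda^{13}.
\]

Let $\alpha$ be an ample class. For $i\gg0$, the number $(y,g^i\alpha)$ has the sign of $y_-$, and $(y,g^{-i}\alpha)$ has the sign of $y_+$. A positive combination of $g^i\alpha$ and $g^{-i}\alpha$ is therefore an ample class orthogonal to $y$. By Proposition~\ref{prop:wall}, $y$ is not short. Lemma~\ref{lem:short}(1) and $j\ge m/3$ give
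\[
 2^{27}\lambda^{13}>2kj^2\ge\frac{2km^2}9.
\]
Since $9\cdot2^{26}<5^{13}$, the lower bound follows.

For the upper bound, we rescale the lattice of the Cayley--Oguiso automorphism \cite{FGGL}. Put $\tau=(1+\sqrt5)/2$. For even $l>0$, let $a_l=(\tau^l-\tau^{-l})/\sqrt5$ be the $l$-th Fibonacci number. Choose the least even $l$ with $a_l\ge km^2$, and put $a=a_l$. Since $a_l\le3a_{l-2}$, we have $a<3km^2$.

Let $M$ be the ring $\Z[\tau]$ with the form $x^2=2a\operatorname{Nm}(x)$. It is even of signature $(1,1)$, and $|x^2|\ge2km^2$ for every nonzero $x\in M$. Its dual is $(a\sqrt5)^{-1}M$. Multiplication by $\tau^{2l}$ is an isometry of determinant one which preserves the positive cone. It acts trivially on $A_M$, since $\tau^{2l}-1=\tau^la\sqrt5$. Choose a K3 surface, respectively an abelian surface, $S$ with $\NS(S)=M$. Its ample cone is the positive cone. Extend the isometry by the identity on the transcendental lattice. By the Torelli theorem for K3 surfaces, respectively by \cite{Shi}, the result is induced by an automorphism $f$ of $S$. In the abelian case we take $f$ to fix the origin.

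Put $v=m(1,0,-k)$. Suppose that a slope-semistable sheaf with Mukai vector $v$ has a subsheaf of the same slope with first Chern class $x\ne0$. Then \cite[Theorem~4.C.3]{HL} gives
\[
 0<-x^2\le\tfrac12m^2(k+\eps)\le km^2,
\]
which is impossible in $M$. Hence there are no walls in the ample cone: every polarization is $v$-generic, and semistability does not depend on it. So $f$ acts on $X_v(S,H)$. Its spectral radius on $v^\perp$ is
\[
 \tau^{2l}<\tau^{2l}+\tau^{-2l}=5a^2+2<45\,(km^2)^2.\qedhere
\]
\end{proof}

\end{document}
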